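\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AU}{AU}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\AO}{AO}
\DeclareMathOperator{\AX}{AX}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\X}{X}

\title[Derangements in affine classical groups]{A short uniform count of the derangements\\ in affine classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Anzanello's formulas for the proportion of derangements in $\AU_m(q)$, $\ASp_{2m}(q)$, $\AO_{2m+1}(q)$ and $\AO^{\pm}_{2m}(q)$. One argument covers all these groups, in odd and even characteristic. It replaces an isometry by its graph, which is a maximal totally singular subspace, and applies inclusion-exclusion. No conjugacy classes, cycle indices or partitions occur, and the only identity needed is the finite $q$-binomial theorem.

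The formulas for derangements of $p$-power order then follow from Steinberg's count of unipotent elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{derangement} in a finite transitive permutation group $G$ is an element that moves every point. We write $\delta(G)$ for the proportion of such elements. By a theorem of Jordan, $\delta(G)$ is positive whenever the degree is at least $2$; see \cite{Serre} for applications, and \cite{BG,Harper} for surveys. Exact values are known for few families. The oldest is Montmort's $\delta(S_n)=\sum_{i=0}^n(-1)^i/i!$, and Spiga \cite{Spiga} found its analogue for the affine general linear group,
\[
\delta(\AGL_m(q))=\sum_{i=1}^m(-1)^{i-1}q^{-i(i+1)/2}.
\]

Let $q$ be a power of a prime $p$. An \emph{affine classical group} is generated by the translations and the isometries of a finite vector space with a non-degenerate unitary, symplectic or quadratic form, and it acts on the vectors. We call a quadratic form non-degenerate when its polar form is, so $q$ is odd for $\AO_{2m+1}(q)$, as it is in the treatment of this group in \cite{Anz} (see Remark~\ref{defective} for even $q$). Our purpose is to give a simple proof of the main theorem of \cite{Anz}.

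\begin{thm}[Anzanello]\label{main}
The proportions of derangements in the affine classical groups are:
\begin{enumerate}
\item $\displaystyle \delta(\AU_m(q))=\frac{1}{q+1}\left(1-\frac{1}{(-q)^{m(m+3)/2}}\right)$;
\item $\displaystyle \delta(\ASp_{2m}(q))=\frac{1}{q+1}\left(1-\frac{1}{(-q)^{m(m+2)}}\right)$;
\item\label{main3} $\displaystyle \delta(\AO_{2m+1}(q))=\frac12+\frac{(-1)^{m-1}}{2q^{(m+1)^2}}$;
\item $\displaystyle \delta(\AO^{\pm}_{2m}(q))=\frac12\pm\frac{(-1)^{m-1}}{2q^{m(m+1)}}$.
\end{enumerate}
\end{thm}

We shall see that these are instances of a single formula, Eq.~\eqref{uniform}, in the dimension and the Witt index of the space.

Put $(x)_j\coloneqq\prod_{i=1}^j(1-x^i)$, and let $\delta_p(G)$ be the proportion of elements of $G$ that are derangements and have $p$-power order. We also recover the companion result of \cite{Anz}.

\begin{thm}[Anzanello]\label{pmain}
With $\displaystyle\sigma_m\coloneqq\sum_{i=1}^m\frac{(-1)^{i-1}}{q^{i(i-1)}(1/q^2)_{m-i}}$, we have:
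\begin{enumerate}
\item\label{p1} $\displaystyle \delta_p(\AU_m(q))=\frac{1}{q^m(q+1)}\sum_{i=1}^m\frac{(-1)^i((-q)^{i+1}-1)}{(-q)^{i(i+1)/2}(-1/q)_{m-i}}$;
\item\label{p2} $\displaystyle \delta_p(\ASp_{2m}(q))=\frac{1}{q^m(q+1)}\sum_{i=1}^m\frac{(-1)^{i-1}(q^{2i+1}+1)}{q^{i(i+1)}(1/q^2)_{m-i}}$;
\item\label{p3} $\displaystyle \delta_p(\AO_{2m+1}(q))=\frac{1}{2q^m(1/q^2)_m}+\frac{1}{2q^{m+1}}\sum_{i=0}^m\frac{(-1)^{i-1}}{q^{i(i+1)}(1/q^2)_{m-i}}$ for $p$ odd;
\item\label{p4} $\displaystyle \delta_p(\AO^{\pm}_{2m}(q))=\frac{q^m\pm1}{2q^{2m}}\,\sigma_m$ for $p$ odd;
\item\label{p5} $\displaystyle \delta_2(\AO^{\pm}_{2m}(q))=\frac{1}{2q^{m-1}(1/q^2)_{m-1}}\pm\frac{\sigma_m}{2q^{2m}}$ for $p=2$.
\end{enumerate}
\end{thm}

In \cite{Anz}, Theorem~\ref{pmain} comes first, and Theorem~\ref{main} is deduced from it, family by family, with the cycle indices of \cite{Fulman} and their variants. The unitary case needs a new theorem on partitions. The other cases need three identities, which Fulman and Stanton \cite{FS25} proved using Cohen--Lenstra type measures and basic hypergeometric transformations.

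Theorem~\ref{main} amounts to finding the mean of $1/|\ker(a-1)|$ over all isometries $a$. The distribution of $\dim\ker(a-1)$ was determined for each family by Rudvalis and Shinoda \cite{RS}, by M\"obius inversion, in a long unpublished manuscript. Their formulas are recorded in \cite{FS16}, where the positive moments are computed with the $q$-binomial theorem. Summing those formulas case by case would be another route to Theorem~\ref{main}. We do not use them.

Our proof starts from the graph of an isometry of $V$, which is a maximal totally singular subspace of $V\oplus V$. This classical device is the basis of the doubling method of Piatetski-Shapiro and Rallis \cite{GPSR}. The fixed space becomes the intersection of the graph with the diagonal. Over \emph{all} maximal totally singular subspaces, the dimension of this intersection has a product generating function (Lemma~\ref{generators}). That fact is known, see \cite[Section~9.4]{BCN}, \cite[Proposition~2.6]{PR} and \cite[Proposition~2.18]{Shu}, and we include its short proof. One inclusion-exclusion then removes the subspaces that are not graphs. It gives the Rudvalis--Shinoda distribution as a single sum, valid for all the groups (Proposition~\ref{fixed}), from which Theorem~\ref{main} takes a few lines. To our knowledge, this combination is new.

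The proof of Theorem~\ref{main} occupies Sections~\ref{prelim} and~\ref{sec_main}. In Section~\ref{sec_p} we deduce Theorem~\ref{pmain}, reversing the order followed in \cite{Anz}.

\section{Preliminaries}\label{prelim}

\subsection*{Group theory preliminaries}
Define two parameters by
\[
(Q,c)\coloneqq
\begin{cases}
(q^2,q)&\text{in the unitary case},\\
(q,q)&\text{in the symplectic case},\\
(q,1)&\text{in the orthogonal case}.
\end{cases}
\]
A \emph{space} is a finite-dimensional vector space over $\mathbb F_Q$ with a non-degenerate form $\beta$ that is, respectively, Hermitian, alternating, or the polar form $\kappa(x+y)-\kappa(x)-\kappa(y)$ of a given quadratic form $\kappa$. In the first two cases we set $\kappa(x)\coloneqq\beta(x,x)$. A subspace is \emph{totally singular} if $\beta$ and $\kappa$ vanish on it, and a maximal totally singular subspace is a \emph{generator}.

We use the following textbook facts (see \cite{Taylor}). All generators of a space have the same dimension, the \emph{Witt index}. If the space has dimension $n$ and Witt index $r$, and $I$ is totally singular of dimension $k$, then $I^\perp/I$ is a space of dimension $n-2k$ and Witt index $r-k$. Its generators are the quotients $L/I$, where $L$ is a generator containing $I$.

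Let $\X(V)$ be the isometry group of a space $V$, and let $\AX(V)$ be the group of maps $u\mapsto ua+v$ with $a\in\X(V)$ and $v\in V$. Put $d(a)\coloneqq\dim\ker(a-1)$. The map $u\mapsto ua+v$ has a fixed point exactly when $v$ lies in the image of $a-1$, which has index $Q^{d(a)}$ in $V$. Hence, as in \cite{Spiga,Anz},
\begin{equation}\label{basic}
\delta(\AX(V))=\frac1{|\X(V)|}\sum_{a\in\X(V)}\bigl(1-Q^{-d(a)}\bigr).
\end{equation}
The translations form a normal $p$-subgroup, so $\delta_p(\AX(V))$ is given by the same expression with the sum restricted to unipotent $a$.

\subsection*{Counting preliminaries}
Let $\binom Nk_Q$ be the number of $k$-dimensional subspaces of $\mathbb F_Q^N$. The finite $q$-binomial theorem \cite[Theorem~3.3]{Andrews} states that
\begin{equation}\label{qbin}
\sum_{k=0}^N(-1)^kQ^{\binom k2}\binom Nk_Q t^k=\prod_{h=0}^{N-1}(1-Q^ht).
\end{equation}
For a subspace $I$ of dimension $k$, put $\mu(I)\coloneqq(-1)^kQ^{\binom k2}$. Taking $t=1$ in Eq.~\eqref{qbin} gives inclusion-exclusion for the subspaces of a vector space $K$:
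\begin{equation}\label{mobius}
\sum_{I\le K}\mu(I)=
\begin{cases}1&\text{if }K=0,\\0&\text{otherwise}.\end{cases}
\end{equation}
Finally, define
\[
\ell_N(z)\coloneqq\prod_{i=0}^{N-1}(z+cQ^i),\qquad \ell_N\coloneqq\ell_N(1).
\]

\begin{lemma}\label{generators}
Let $D$ be a generator of a space of dimension $n$ and Witt index $r$. Then, summing over all generators $L$,
\[
\sum_L z^{\dim(L\cap D)}=\frac{\ell_{n-r}(z)}{\ell_{n-2r}(z)}.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Choose $0\ne e\in D$, and let
\[
E\coloneqq\{w\mid \beta(w,e)=1,\ \kappa(w)=0\}.
\]
If $\beta(w,e)=1$, then $\kappa(w+te)-\kappa(w)$ equals $t+t^q$, $0$ or $t$ in the unitary, symplectic and orthogonal case respectively. So exactly $c$ of the $Q$ vectors $w+te$ lie in $E$, and $|E|=cQ^{n-2}$.

For a generator $L$, put $L^*\coloneqq(L\cap e^\perp)+\langle e\rangle$. If $e\in L$, then $L^*=L$. If $e\notin L$, then $L\not\le e^\perp$ by maximality, so $L^*$ is a generator containing $e$, and $L$ contains $Q^{r-1}$ vectors of $E$.

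Fix a generator $M$ containing $e$. Each $w\in E$ lies in exactly one generator $L$ with $L^*=M$, namely $(M\cap w^\perp)+\langle w\rangle$. Therefore $|E|/Q^{r-1}=cQ^{n-r-1}$ generators $L\ne M$ satisfy $L^*=M$. Each of them has $M\cap D=(L\cap D)\oplus\langle e\rangle$, because $e\in D\le e^\perp$. Including $M$ itself, we obtain
\[
\sum_{L^*=M}z^{\dim(L\cap D)}=(z+cQ^{n-r-1})\,z^{\dim((M\cap D)/\langle e\rangle)}.
\]
Now sum over $M$, and apply the induction hypothesis to $e^\perp/\langle e\rangle$.
\end{proof}

\begin{coro}\label{singular}
In a space of dimension $n$ and Witt index $r$, the number of totally singular subspaces of dimension $k\le r$ is
\[
s_k=\binom rk_Q\frac{\ell_{n-r}}{\ell_{n-r-k}}.
\]
\end{coro}

\begin{proof}
By Lemma~\ref{generators} with $z=1$, there are $\ell_{n-r}/\ell_{n-2r}$ generators, and each contains $\binom rk_Q$ such subspaces $I$. By the same lemma in $I^\perp/I$, each $I$ lies in $\ell_{n-r-k}/\ell_{n-2r}$ generators.
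\end{proof}

\section{Derangements: proof of Theorem \ref{main}}\label{sec_main}

In this section $V$ is a space of dimension $n$ and Witt index $r$, and $s_k$ is as in Corollary~\ref{singular}.

\begin{prop}\label{fixed}
We have
\[
\sum_{a\in\X(V)}z^{d(a)}=\sum_{k=0}^r(-1)^kQ^{\binom k2}s_k\,\ell_{n-k}(z).
\]
\end{prop}

\begin{proof}
Give $V\oplus V$ the forms $\beta(x,x')-\beta(y,y')$ and $\kappa(x)-\kappa(y)$, evaluated on vectors $(x,y)$ and $(x',y')$. This space has Witt index $n$, since the diagonal $D\coloneqq\{(x,x)\mid x\in V\}$ is totally singular. Put $V_0\coloneqq0\oplus V$.

An $n$-dimensional subspace meets $V_0$ trivially if and only if it is the graph of a linear map $a\colon V\to V$. The graph is totally singular if and only if $a$ preserves the forms, that is, $a\in\X(V)$. It meets $D$ in dimension $d(a)$. So, with $L$ running over the generators of $V\oplus V$, Eq.~\eqref{mobius} gives
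\[
\sum_{a\in\X(V)}z^{d(a)}
=\sum_L z^{\dim(L\cap D)}\sum_{I\le L\cap V_0}\mu(I)
=\sum_{I}\mu(I)\sum_{L\ge I}z^{\dim(L\cap D)},
\]
where $I$ runs over the totally singular subspaces of $V_0$. There are $s_k$ of these of dimension $k$.

Fix one of them. Then $D\cap I=0$, and $D\cap I^\perp$ has dimension $n-k$. So the image $D'$ of $D\cap I^\perp$ in $I^\perp/I$ is a generator of this $2(n-k)$-dimensional space. If $L\ge I$, then $L\le I^\perp$, and hence
\[
(L/I)\cap D'=((L\cap D)+I)/I\cong L\cap D.
\]
By Lemma~\ref{generators} in $I^\perp/I$, the inner sum equals $\ell_{n-k}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
We evaluate Proposition~\ref{fixed} at $z=1$ and at $z=1/Q$. For $j\in\{0,1\}$, put
\[
S_j\coloneqq\sum_{k=0}^r(-1)^kQ^{\binom k2+jk}s_k\,\ell_{n-k}.
\]
Since
\[
\ell_N(1/Q)=Q^{-N}\prod_{i=1}^N(1+cQ^i)=\frac{c+Q^{-N}}{1+c}\,\ell_N,
\]
the two evaluations read $|\X(V)|=S_0$ and $\sum_aQ^{-d(a)}=(cS_0+Q^{-n}S_1)/(1+c)$. By Eq.~\eqref{basic},
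\begin{equation}\label{ratio}
\delta(\AX(V))=\frac1{1+c}\left(1-\frac{S_1}{Q^nS_0}\right).
\end{equation}

By Corollary~\ref{singular}, $s_k\ell_{n-k}=\ell_{n-r}\binom rk_QP(Q^{-k})$, where
\[
P(t)\coloneqq\prod_{h=1}^r(1+cQ^{n-r-1+h}t)=\sum_{i=0}^rb_it^i.
\]
Applying Eq.~\eqref{qbin} to each monomial of $P$, we get
\[
S_j=\ell_{n-r}\sum_{i=0}^rb_i\prod_{h=0}^{r-1}(1-Q^{h+j-i}).
\]
The product vanishes for $j\le i\le j+r-1$. So only $i=r$ contributes to $S_0$, and only $i=0$ contributes to $S_1$. As $b_0=1$ and $b_r=c^rQ^{r(n-r-1)}\prod_{h=1}^rQ^h$, this yields
\[
S_0=\ell_{n-r}\,c^rQ^{r(n-r-1)}\prod_{h=1}^r(Q^h-1),\qquad
S_1=\ell_{n-r}\prod_{h=1}^r(1-Q^h).
\]
Substituting in Eq.~\eqref{ratio}, we conclude that
\begin{equation}\label{uniform}
\boxed{\ \delta(\AX(V))=\frac1{1+c}\left(1-\frac{(-1)^r}{c^r\,Q^{(r+1)(n-r)}}\right).\ }
\end{equation}
The theorem is now read off from Table~\ref{parameters}. In the first two rows, the exponent of $q$ in the last column is $r$ plus an even number, so the sign $(-1)^r$ is absorbed on replacing $q$ by $-q$.
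\end{proof}

\begin{table}[ht]
\centering
\caption{The parameters in Eq.~\eqref{uniform}}\label{parameters}
\begin{tabular}{lccccc}
\toprule
$\X(V)$&$Q$&$c$&$n$&$r$&$c^rQ^{(r+1)(n-r)}$\\
\midrule
$\U_m(q)$&$q^2$&$q$&$m$&$\lfloor m/2\rfloor$&$q^{m(m+3)/2}$\\
$\Sp_{2m}(q)$&$q$&$q$&$2m$&$m$&$q^{m(m+2)}$\\
$\Or_{2m+1}(q)$&$q$&$1$&$2m+1$&$m$&$q^{(m+1)^2}$\\
$\Or^+_{2m}(q)$&$q$&$1$&$2m$&$m$&$q^{m(m+1)}$\\
$\Or^-_{2m}(q)$&$q$&$1$&$2m$&$m-1$&$q^{m(m+1)}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{rem}\label{defective}
For even $q$, the symbol $\Or_{2m+1}(q)$ is also used for the group of a quadratic form whose polar form has a radical $\langle\rho\rangle$ with $\kappa(\rho)\ne0$. This group acts faithfully on $V/\langle\rho\rangle$ as $\Sp_{2m}(q)$; see \cite[Chapter~11]{Taylor}. If $va=v+t\rho$, then $t^2\kappa(\rho)=0$, so $d(a)$ is larger by one on $V$ than on the quotient. Thus Theorem~\ref{main}\eqref{main3} does not extend to this group, and Eq.~\eqref{basic} gives instead the proportion
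\[
1-\frac{1-\delta(\ASp_{2m}(q))}{q}=\frac1{q+1}\left(q+\frac{(-1)^{m-1}}{q^{(m+1)^2}}\right).
\]
\end{rem}

\section{Derangements of $p$-power order: proof of Theorem \ref{pmain}}\label{sec_p}

Fix $q$ and one of the three kinds of form. Abbreviate $\delta(\AX(V))$ and $\delta_p(\AX(V))$ to $\delta(V)$ and $\delta_p(V)$. Let $u(V)$ be the proportion of unipotent elements in $\X(V)$, and $f(V)$ the proportion of elements with $d(a)=0$. On the zero space, $u=f=1$ and $\delta=\delta_p=0$. For a function $\phi$ on isometry classes of spaces, define
\[
Z_\phi\coloneqq\sum_V\phi(V)\,y^{\dim V},
\]
with one term for each class. In the orthogonal case, let $V^\pm_{2m}$ be the spaces of plus and minus type, and define also
\[
\bar Z_\phi\coloneqq\phi(0)+\sum_{m\ge1}\bigl(\phi(V^+_{2m})-\phi(V^-_{2m})\bigr)y^{2m}.
\]
The next lemma is equivalent to factorisations obtained from cycle indices in \cite{Anz}. We prove it directly.

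\begin{lemma}\label{fitting}
We have $Z_1=Z_uZ_f$ and $Z_\delta=Z_{\delta_p}Z_f$. In the orthogonal case, also $1=\bar Z_u\bar Z_f$ and $\bar Z_\delta=\bar Z_{\delta_p}\bar Z_f$.
\end{lemma}

\begin{proof}
Let $a\in\X(V)$ and $n=\dim V$. By Fitting's lemma, $V$ is the direct sum of the kernel $V_1$ and the image $V_2$ of $(a-1)^n$. These are orthogonal, because the adjoint $(a^{-1}-1)^n$ also annihilates $V_1$. So choosing $a$ amounts to choosing a decomposition $V=V_1\perp V_2$, a unipotent $a_1\in\X(V_1)$, and an $a_2\in\X(V_2)$ with $d(a_2)=0$. Moreover $d(a)=d(a_1)$. The decompositions with prescribed isometry classes of summands form one orbit of $\X(V)$, with stabiliser $\X(V_1)\times\X(V_2)$. Using Eq.~\eqref{basic}, we obtain
\[
1=\sum u(V_1)f(V_2),\qquad \delta(V)=\sum\delta_p(V_1)f(V_2),
\]
where the sums run over the ordered pairs of classes with $V_1\perp V_2\cong V$. This proves the first assertion.

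For the second, subtract the equations for $V^-_{2m}$ from those for $V^+_{2m}$. When both summands have even dimension, their types multiply. When both have odd dimension, $q$ is odd, and for a given $V_1$ there are two classes $V_2$ of the complementary dimension, one giving each type. They differ by scaling the form by a non-square, so they have the same isometry group, and their contributions cancel.
\end{proof}

Steinberg \cite[Section~15]{Steinberg} proved that the group $H$ of $\mathbb F_q$-points of a connected reductive group has exactly $|H|_p^2$ unipotent elements, where $|H|_p$ is the $p$-part of $|H|$. This applies to $\U_m(q)$ and $\Sp_{2m}(q)$. It also applies to the orthogonal groups with $q$ odd, whose unipotent elements lie in the special orthogonal group. In these cases $u(V)=|\X(V)|_p^2/|\X(V)|$. Put
\[
\theta_m\coloneqq\frac1{q^m(1/q^2)_m},\qquad
\Theta\coloneqq\sum_{m\ge0}\theta_my^{2m},\qquad
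\bar\Theta\coloneqq\sum_{m\ge0}q^{-m}\theta_my^{2m}.
\]
From the group orders, the values of $u(V)$ for $\U_m(q)$, $\Sp_{2m}(q)$, $\Or_{2m+1}(q)$ and $\Or^\pm_{2m}(q)$, the last two with $q$ odd, are respectively
\begin{equation}\label{steinberg}
\frac1{q^m(-1/q)_m},\qquad \theta_m,\qquad \frac{\theta_m}2,\qquad \frac{(1\pm q^{-m})\theta_m}{2}.
\end{equation}
It remains to compare coefficients.

\subsection{Affine unitary groups}
Here $Z_1=1/(1-y)$, so Lemma~\ref{fitting} gives $Z_{\delta_p}=(1-y)Z_\delta Z_u$. By Theorem~\ref{main},
\[
(1-y)Z_\delta=\frac1{q+1}\sum_{i\ge1}\frac{(-q)^{i+1}-1}{(-q)^{i(i+3)/2}}\,y^i.
\]
Multiplying by $Z_u=\sum_{j\ge0}y^j/(q^j(-1/q)_j)$ and taking the coefficient of $y^m$ proves Theorem~\ref{pmain}\eqref{p1}.

\subsection{Affine symplectic groups}
Here $Z_1=1/(1-y^2)$ and $Z_u=\Theta$, so
\[
Z_{\delta_p}=(1-y^2)Z_\delta\,\Theta=\frac{\Theta}{q+1}\sum_{i\ge1}\frac{(-1)^{i-1}(q^{2i+1}+1)}{q^{i(i+2)}}\,y^{2i}.
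\]
The coefficient of $y^{2m}$ gives Theorem~\ref{pmain}\eqref{p2}.

\subsection{Affine orthogonal groups in odd characteristic}
There are two classes of spaces in each positive dimension, so $Z_1=(1+y)/(1-y)$. By Eq.~\eqref{steinberg}, $Z_u=(1+y)\Theta$ and $\bar Z_u=\bar\Theta$. Hence
\begin{equation}\label{fodd}
Z_f=\frac1{(1-y)\Theta},\qquad \bar Z_f=\frac1{\bar\Theta}.
\end{equation}
Lemma~\ref{fitting} and Theorem~\ref{main} now give
\begin{align}
Z_{\delta_p}&=(1-y)Z_\delta\,\Theta
=\Bigl(y+\sum_{i\ge0}\frac{(-1)^{i-1}}{q^{(i+1)^2}}\,y^{2i+1}+\sum_{i\ge1}\frac{(-1)^{i-1}}{q^{i^2}}\,y^{2i}\Bigr)\Theta,\label{sum}\\
\bar Z_{\delta_p}&=\bar Z_\delta\,\bar\Theta
=\Bigl(\sum_{i\ge1}\frac{(-1)^{i-1}}{q^{i(i+1)}}\,y^{2i}\Bigr)\bar\Theta.\label{difference}
\end{align}
The coefficient of $y^{2m+1}$ in Eq.~\eqref{sum} is $2\delta_p(\AO_{2m+1}(q))$, which proves Theorem~\ref{pmain}\eqref{p3}. The coefficients of $y^{2m}$ in Eqs.~\eqref{sum} and~\eqref{difference} are $q^{-m}\sigma_m$ and $q^{-2m}\sigma_m$. Half their sum and half their difference give Theorem~\ref{pmain}\eqref{p4}.

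\subsection{Affine orthogonal groups in even characteristic}
By Proposition~\ref{fixed} at $z=0$ and $z=1$, the proportion $f(V^\pm_{2m})$ is given by a rational function of $q$ that does not depend on the characteristic. Eq.~\eqref{fodd} holds for infinitely many $q$, so it determines these functions. For even $q$ only even dimensions occur, and taking even parts in Eq.~\eqref{fodd} yields
\[
Z_f=\frac1{(1-y^2)\Theta},\qquad \bar Z_f=\frac1{\bar\Theta}.
\]
By Theorem~\ref{main}, $Z_\delta=y^2/(1-y^2)$. Hence $Z_{\delta_2}=y^2\Theta$, while Eq.~\eqref{difference} is unchanged. Therefore
\[
\delta_2(\AO^\pm_{2m}(q))=\tfrac12\bigl(\theta_{m-1}\pm q^{-2m}\sigma_m\bigr).
\]
This is Theorem~\ref{pmain}\eqref{p5}, and the proof is complete.\qed

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews, \emph{The theory of partitions}, Addison-Wesley, 1976.

\bibitem{Anz} J.~Anzanello, \emph{On the proportion of derangements in affine classical groups}, arXiv:2508.07093.

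\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-regular graphs}, Springer, 1989.

\bibitem{BG} T.~C. Burness and M.~Giudici, \emph{Classical groups, derangements and primes}, Cambridge University Press, 2016.

\bibitem{Fulman} J.~Fulman, \emph{Cycle indices for the finite classical groups}, J. Group Theory \textbf{2} (1999), 251--289.

\bibitem{FS16} J.~Fulman and D.~Stanton, \emph{On the distribution of the number of fixed vectors for the finite classical groups}, Ann. Comb. \textbf{20} (2016), 755--773.

\bibitem{FS25} J.~Fulman and D.~Stanton, \emph{Derangements in affine classical groups and Cohen--Lenstra heuristics}, arXiv:2510.16277.

\bibitem{GPSR} S.~Gelbart, I.~Piatetski-Shapiro and S.~Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem{Harper} S.~Harper, \emph{Permutation groups, derangements and connections}, arXiv:2611.21894.

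\bibitem{PR} B.~Poonen and E.~Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012), 245--269.

\bibitem{RS} A.~Rudvalis and K.~Shinoda, \emph{An enumeration in finite classical groups}, unpublished manuscript, 1988.

\bibitem{Serre} J.-P. Serre, \emph{On a theorem of Jordan}, Bull. Amer. Math. Soc. \textbf{40} (2003), 429--440.

\bibitem{Shu} J.~Shu, \emph{Quadratic spaces and Selmer groups of abelian varieties with multiplication}, arXiv:2504.21272.

\bibitem{Spiga} P.~Spiga, \emph{On the number of derangements and derangements of prime power order of the affine general linear groups}, J. Algebraic Combin. \textbf{45} (2017), 345--362.

\bibitem{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Taylor} D.~E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

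\end{thebibliography}

\end{document}
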